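\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The instability thresholds of the $3$-jet]{A short proof of the instability thresholds for the $3$-jet on a rotating sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantin, Germain, Lin and Zhu proved that the $3$-jet, a zonal solution of the Euler equation on a rotating sphere, is linearly unstable exactly when the rotation rate lies in an interval $(\omega_{cr}^-,\frac{99}{2})$. They characterized $\omega_{cr}^-$ through a family of Sturm--Liouville problems. We give a short, self-contained proof of this theorem. In each Fourier mode, both ends of the unstable range are obtained by minimizing a quadratic form over one weakly compact set, which does not depend on the rotation rate. The proof needs neither Hamiltonian index theory nor continuity properties of eigenvalue curves.
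\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zonal winds and the Euler equation}
The stratospheric winds of the giant planets are organized in alternating eastward and westward bands. The basic model for such winds is an ideal fluid on the unit sphere, rotating at a rate $\omega\in\mathbb R$; see \cite{CG}. Let $\varphi$ be the longitude and $s\in[-1,1]$ the sine of the latitude. The stream function $\Psi$ and the vorticity $\Upsilon=\Delta\Psi$ obey
\[
\partial_t\Upsilon+(\partial_\varphi\Psi\,\partial_s-\partial_s\Psi\,\partial_\varphi)(\Upsilon+2\omega s)=0,
\qquad
\Delta=\partial_s(1-s^2)\partial_s+\frac{\partial_\varphi^2}{1-s^2}.
\]
Every function of $s$ alone is a steady solution. The $3$-jet is the solution $\Psi_0=5s^3-3s$, for which $\Delta\Psi_0=-12\Psi_0$. Linearization at $\Psi_0$ gives the operator
\begin{equation}\label{L}
\cL_\omega=V\partial_\varphi+(12V-2\omega)\partial_\varphi\Delta^{-1},
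\qquad V=\Psi_0'=15s^2-3,
\end{equation}
on the functions of zero mean in $L^2(\mathbb S^2)$. The $3$-jet is called \emph{linearly unstable} if $\cL_\omega$ has an eigenvalue with positive real part, and \emph{spectrally stable} if $\sigma(\cL_\omega)\subset i\mathbb R$. We say that the $k$-th mode is unstable if such an eigenvalue has an eigenfunction of the form $e^{ik\varphi}f(s)$.

\subsection{Earlier work on the $3$-jet}
Rayleigh's criterion confines instability to $-18<\omega<72$. Computations by Baines \cite{Baines}, by Sasaki, Takehiro and Yamada \cite{STY}, and by Marzuola and Taylor \cite{Taylor} pointed to a strictly smaller interval, and \cite{STY} predicted the endpoints $-16.07\ldots$ and $\frac{99}2$. More recently, Vrabel \cite{Vrabel} gave a rigorous enclosure of an unstable eigenvalue of a degree-three profile.

The exact range was established by Constantin, Germain, Lin and Zhu \cite{CGLZ}, and theirs is the only earlier proof known to us. It follows a strategy developed for the $\beta$-plane in \cite{LYZ}. The index theorem of Lin and Zeng \cite{LZ} reduces the problem to finding neutral modes and their signatures. Resonant neutral modes are classified by a case analysis of a singular ODE. The others are located by following principal eigenvalues of Sturm--Liouville problems as functions of two parameters, up to singular limits. This is done separately for two Fourier modes and two signs of $\omega$. Our purpose is to replace these steps by one variational argument.

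\subsection{Main results}

\subsubsection{The critical rotation rates}
We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{CGLZ}. The nonlinear results of that paper are not considered here.

\begin{Theorem}\label{thm+}
Let $\omega\ge0$. If $\omega<\frac{99}2$, the $3$-jet is linearly unstable. If $\omega\ge\frac{99}2$, it is spectrally stable.
\end{Theorem}

For $\omega\in[-18,-3]$ and $\mu\ge3$, define as in \cite{CGLZ} the principal eigenvalue
\begin{equation}\label{lambda1}
\tilde\lambda_1(\mu,\omega)=-\inf_\Phi\int_{-1}^1\Big((1-s^2)|\Phi'|^2+\frac{4|\Phi|^2}{1-s^2}+\frac{2\omega+12\mu}{V+\mu}|\Phi|^2\Big)ds .
\end{equation}
The infimum is over even $\Phi$ with $\int_{-1}^1|\Phi|^2ds=1$ for which the integral is finite. Put
\[
g(\omega)=\sup_{3\le\mu\le183}\tilde\lambda_1(\mu,\omega).
\]

\begin{Theorem}\label{thm-}
The equation $g(\omega)=-12$ has exactly one solution $\omega_{cr}^-=g^{-1}(-12)$, and it lies in $(-18,-3)$. Let $\omega\le0$. If $\omega>\omega_{cr}^-$, the $3$-jet is linearly unstable. If $\omega\le\omega_{cr}^-$, it is spectrally stable.
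\end{Theorem}

The numerical value reported in \cite{CGLZ} is $\omega_{cr}^-\approx-16.0735$. No numerical computation enters our proofs.

\subsubsection{A variational formula}
Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and norm of the complex space $L^2(-1,1)$. For fixed $k\ge1$, the normalized associated Legendre functions $e_l=P_l^k/\|P_l^k\|$, $l\ge k$, form a real orthonormal basis. They diagonalize the self-adjoint operator
\[
H=-\partial_s(1-s^2)\partial_s+\frac{k^2}{1-s^2}-12,
\qquad He_l=h_le_l,\quad h_l=l(l+1)-12 .
\]
For $k=1,2$, let $\cH_k$ be the closed span of $e_2,e_4,e_6,\dots$. Thus $\cH_1$ consists of the odd functions and $\cH_2$ of the even functions. On $\cH_k$ the inverse $K=H^{-1}$ is compact and self-adjoint. Its eigenvalues are $-\frac16,\frac18,\frac1{30},\dots$, and only the first is negative. Set
\[
\cC_k=\{w\in\cH_k:\ \ip{Kw}{w}=-1,\ \|w\|^2\le12\},
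\]
\[
R^-(w)=-18+\frac{15}2\int_{-1}^1s^2|w|^2ds,\qquad
R^+(w)=72-\frac{15}2\int_{-1}^1(1-s^2)|w|^2ds .
\]
The set $\cC_k$ contains $\sqrt6\,e_2$, and it is weakly compact because $K$ is compact. The two integrals are weakly lower semicontinuous. We may therefore define
\begin{equation}\label{omegak}
\omega_k^-=\min_{\cC_k}R^->-18,\qquad \omega_k^+=\max_{\cC_k}R^+<72 .
\end{equation}

\begin{Theorem}\label{thmvar}
For $k=1,2$, the $k$-th mode is unstable if and only if $\omega_k^-<\omega<\omega_k^+$. The modes $k\ge3$ are never unstable.
\end{Theorem}

We then show that
\[
(\omega_1^-,\omega_1^+)=\big(-3,\tfrac{99}2\big),\qquad
(\omega_2^-,\omega_2^+)=\big(g^{-1}(-12),\tfrac{69}2\big).
\]
So the four thresholds found in \cite{CGLZ} for the individual modes are recovered as well.

\subsubsection{Outline of the argument and its sources}
We use $w=H\Phi$ as the unknown, instead of the stream function $\Phi$. The Rayleigh equation then involves only bounded operators, and for every $\omega$ it has a solution in $\cC_k$, with some speed $\mu\in\mathbb C$. A three-term recurrence excludes $\mu\in(-12,3)$. The Cauchy--Schwarz inequality, used in its usual and in its reversed form, shows that any other real $\mu$ forces $\omega\le\omega_k^-$ or $\omega\ge\omega_k^+$. Between these values $\mu$ is therefore non-real. Conversely, an unstable mode belongs to $\cC_k$ after normalization and satisfies $R^\pm(w)=\omega$.

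Several ingredients are known. The parameter $\mu$, the reduction to $\cH_1$ and $\cH_2$, the idea of tracking the one mode of non-positive signature, and the three explicit neutral modes of Section \ref{sec+} are taken from \cite{CGLZ}. The first identity in \eqref{identities} is the energy--enstrophy condition for unstable modes, which goes back to Fj{\o}rtoft \cite{Fjortoft} and Skiba \cite{Skiba}. Lemma \ref{exist} is a special case of Pontryagin's theorem \cite{Pontryagin}, and we include a direct proof. The Legendre recurrence was applied to these operators in \cite{Taylor}, and Miura \cite{Miura} used it, in a different way, to exclude real eigenvalues for the $2$-jet. Lemma \ref{inside} is the standard fact that a summable perturbation of a constant Jacobi matrix has no eigenvalue inside the band (cf.\ \cite{Teschl}). Lemma \ref{reverse} is the classical reversed Cauchy--Schwarz inequality of Lorentzian geometry. What we add is the formula \eqref{omegak} and the comparison in Lemma \ref{outside}, which together make the study of eigenvalue curves unnecessary.

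\subsection{Plan of the paper}
Section \ref{secvar} contains the proof of Theorem \ref{thmvar}. Theorems \ref{thm+} and \ref{thm-} are deduced from it in Sections \ref{sec+} and \ref{sec-}.

\section{Unstable modes and neutral modes}\label{secvar}

\subsection{Reduction to two Fourier modes}
The first term of \eqref{L} is skew-adjoint and the second is compact. By the Fredholm alternative, every point of $\sigma(\cL_\omega)\setminus i\mathbb R$ is an eigenvalue. Since $\cL_\omega$ is real, commutes with rotations in $\varphi$ and annihilates zonal functions, it suffices to consider eigenfunctions $-\Delta(e^{ik\varphi}\Phi(s))$ with $k\ge1$ and $\Phi\in D(H)$. If the eigenvalue is written as $-ik\mu$, the eigenvalue equation is the Rayleigh equation
\begin{equation}\label{Ray}
(V+\mu)w+(2\omega+12\mu)\Phi=0,\qquad w=H\Phi .
\end{equation}
It is invariant under complex conjugation of $(\mu,\Phi)$. Hence the $k$-th mode is unstable if and only if \eqref{Ray} has a solution $\Phi\ne0$ with $\mu\notin\mathbb R$. If no mode is unstable, the $3$-jet is spectrally stable.

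\begin{Lemma}\label{reduce}
Let $\Phi\ne0$ solve \eqref{Ray} with $\mu\notin\mathbb R$. Then $k\le2$, $\Phi\in\cH_k$, and
\begin{equation}\label{identities}
\|w\|^2=-12\ip{\Phi}{w}>0,\qquad \ip{Vw}{w}=-2\omega\ip{\Phi}{w}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $2\omega+12\mu\ne0$, we have $w\ne0$. Write $\Phi_l=\ip{\Phi}{e_l}$, so that $\ip{\Phi}{w}=\sum h_l|\Phi_l|^2$ is real. Pairing \eqref{Ray} with $w$ gives
\[
\ip{Vw}{w}+2\omega\ip{\Phi}{w}+\mu\big(\|w\|^2+12\ip{\Phi}{w}\big)=0 .
\]
The imaginary and real parts yield \eqref{identities}. In particular $\sum h_l|\Phi_l|^2<0$, so $\Phi$ has a component of degree $l\le2$, and $k\le2$.

If $k=1$, then $Ve_1$ is a multiple of $(5s^2-1)\sqrt{1-s^2}$, hence of $e_3\in\ker H$. Thus $\ip{Vw}{e_1}=0$, and pairing \eqref{Ray} with $e_1$ gives $2(\mu+\omega)\Phi_1=0$. In both cases, therefore, every nonzero solution has $\Phi_2\ne0$. As $V$ is even, $\sum_{l\text{ odd}}\Phi_le_l$ is also a solution, and so it vanishes.
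\end{proof}

From now on $k\in\{1,2\}$, and we write \eqref{Ray} as
\begin{equation}\label{main}
(V+\mu)w+(2\omega+12\mu)Kw=0,\qquad w\in\cH_k .
\end{equation}

\subsection{Existence of a mode in $\cC_k$}

\begin{Lemma}\label{exist}
For every $\omega\in\mathbb R$, equation \eqref{main} has a solution $(\mu,w)\in\mathbb C\times\cC_k$.
\end{Lemma}

\begin{proof}
Put $S=V+2\omega K$ and $J=1+12K$, so that \eqref{main} reads $(S+\mu J)w=0$. We have $Je_2=-e_2$ and $J\ge1$ on $e_2^\perp$, so $\|J^{-1}\|\le1$. Let $\Pi_N$ be the orthogonal projection onto $E_N=\operatorname{span}\{e_2,e_4,\dots,e_{2N}\}$. The operator $T_N=-J^{-1}\Pi_NS$ on $E_N$ is symmetric for the Hermitian form $[u,v]=\ip{Ju}{v}$.

Among the $T_N$-invariant subspaces that contain a vector $u$ with $[u,u]<0$, choose one of least dimension, say $F$. Let $w_N\in F$ be an eigenvector of $T_N$, with eigenvalue $\mu_N$. Suppose that $[w_N,w_N]>0$. Then $\{v\in F:[v,w_N]=0\}$ is a smaller invariant subspace. It contains $v=u-\frac{[u,w_N]}{[w_N,w_N]}w_N$, for which $[v,v]\le[u,u]<0$. This contradicts the choice of $F$.

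Hence $\|w_N\|^2+12\ip{Kw_N}{w_N}\le0$, and after scaling $w_N\in\cC_k$. Also $|\mu_N|\le\|S\|$. Along a subsequence, $\mu_N\to\mu$ and $w_N\rightharpoonup w\in\cC_k$. Passing to the limit in $\ip{(S+\mu_NJ)w_N}{e_l}=0$, for each even $l$, gives \eqref{main}.
\end{proof}

\subsection{Neutral modes with a critical latitude}

\begin{Lemma}\label{inside}
If $-12<\mu<3$, then \eqref{main} has only the solution $w=0$.
\end{Lemma}

\begin{proof}
The Legendre functions satisfy
\[
se_l=\varepsilon_{l+1}e_{l+1}+\varepsilon_le_{l-1},\qquad
\varepsilon_l=\Big(\frac{l^2-k^2}{4l^2-1}\Big)^{1/2}=\frac12+O(l^{-2}).
\]
With $x_l=\ip{w}{e_l}$, equation \eqref{main} therefore gives, for even $l\ge4$,
\begin{equation}\label{rec}
b_{l+2}x_{l+2}+a_lx_l+b_lx_{l-2}=0,
\end{equation}
where $b_l=15\varepsilon_{l-1}\varepsilon_l=\frac{15}4+O(l^{-2})$ is positive and
\[
a_l=15(\varepsilon_l^2+\varepsilon_{l+1}^2)-3+\mu+\frac{2\omega+12\mu}{h_l}=\frac92+\mu+O(l^{-2}).
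\]
Set $\tau=(9+2\mu)/15\in(-1,1)$. Then
\[
x_{l+2}+2\tau x_l+x_{l-2}=O(l^{-2})(|x_l|+|x_{l-2}|).
\]
The quantity $D_l=|x_l|^2+2\tau\operatorname{Re}(x_l\bar x_{l-2})+|x_{l-2}|^2$ is comparable to $|x_l|^2+|x_{l-2}|^2$, and
\[
D_{l+2}-D_l=\operatorname{Re}\big((x_{l+2}+2\tau x_l+x_{l-2})(\bar x_{l+2}-\bar x_{l-2})\big)=O(l^{-2})D_l .
\]
Since $\sum l^{-2}<\infty$, there is $c>0$ such that $D_m\ge cD_l$ whenever $m\ge l$ and $l$ is large. But $D_m\to0$, because $w\in L^2$. So $x_l=0$ for all large $l$, and solving \eqref{rec} backwards gives $w=0$.
\end{proof}

\subsection{The remaining neutral modes}
Let $q(\Phi,\Theta)=\sum h_l\Phi_l\bar\Theta_l$ be the Hermitian form of $H$, defined on the elements of $\cH_k$ with $\sum l^2|\Phi_l|^2<\infty$. We write $q(\Phi)=q(\Phi,\Phi)$.

\begin{Lemma}\label{reverse}
If $w\in\cC_k$, then $-q(\Phi)\le|\ip{\Phi}{w}|^2$ for all $\Phi$ in the domain of $q$. In particular, $|\ip{Ku}{w}|\ge1$ for all $u,w\in\cC_k$.
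\end{Lemma}

\begin{proof}
Since $q\ge0$ on the hyperplane $\Phi_2=0$, there is no two-dimensional subspace on which $q$ is negative definite. Now $q(Kw)=-1$ and $q(\Phi,Kw)=\ip{\Phi}{w}$. The vector $\Theta=\Phi+\ip{\Phi}{w}Kw$ is thus $q$-orthogonal to $Kw$, and so $0\le q(\Theta)=q(\Phi)+|\ip{\Phi}{w}|^2$. For the last assertion take $\Phi=Ku$.
\end{proof}

\begin{Lemma}\label{outside}
Let $w\in\cC_k$ solve \eqref{main} with $\mu\in\mathbb R$.
\begin{itemize}
\item[(i)] If $\mu\ge3$, then $\omega\le\omega_k^-$, with equality if $\mu=3$.
\item[(ii)] If $\mu\le-12$, then $\omega\ge\omega_k^+$, with equality if $\mu=-12$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $(W,\beta)=\pm(V+\mu,\,2\omega+12\mu)$, with the upper sign in (i) and the lower sign in (ii). Then $W>0$ almost everywhere and $Ww=-\beta Kw$, so $\beta=\ip{Ww}{w}>0$. For $u\in\cC_k$, Lemma \ref{reverse} and the Cauchy--Schwarz inequality give
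\[
\beta^2\le\beta^2|\ip{Kw}{u}|^2=|\ip{Ww}{u}|^2\le\beta\ip{Wu}{u}.
\]
Thus $\beta\le\ip{Wu}{u}$, with equality for $u=w$. In case (i) we have $W=15s^2+(\mu-3)$, and $\|u\|^2\le12$ yields
\[
2\omega+12\mu\le15\int_{-1}^1s^2|u|^2ds+12(\mu-3).
\]
This says that $\omega\le R^-(u)$. In case (ii) we have $W=15(1-s^2)+(-12-\mu)$, and
\[
-2\omega-12\mu\le15\int_{-1}^1(1-s^2)|u|^2ds+12(-12-\mu).
\]
This says that $\omega\ge R^+(u)$. If $\mu=3$ or $\mu=-12$, the last term is absent, and equality holds for $u=w$.
\end{proof}

\subsection{Proof of Theorem \ref{thmvar}}
The modes $k\ge3$ are excluded by Lemma \ref{reduce}. If $\omega_k^-<\omega<\omega_k^+$, then by Lemmas \ref{inside} and \ref{outside} the number $\mu$ given by Lemma \ref{exist} is not real. Hence the $k$-th mode is unstable.

Conversely, let $w\ne0$ solve \eqref{main} with $\mu\notin\mathbb R$. By \eqref{identities}, we can scale $w$ so that it belongs to
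\[
\mathcal N=\{u\in\cH_k:\ \ip{Ku}{u}=-1,\ \|u\|^2=12\}\subset\cC_k,
\]
and then $\ip{Vw}{w}=2\omega$. On $\mathcal N$ we have $R^-(u)=R^+(u)=\frac12\ip{Vu}{u}$. Therefore $\omega_k^-\le\omega\le\omega_k^+$.

If $\omega$ were an endpoint, $w$ would be an extremum of $\ip{Vu}{u}$ on $\mathcal N$. The vectors $w$ and $Kw$ are linearly independent over $\mathbb C$, since $-\frac1{12}$ is not an eigenvalue of $K$. The Lagrange multiplier rule would then give $Vw=aw+bKw$ with $a,b\in\mathbb R$. Comparison with \eqref{main} gives $\mu=-a\in\mathbb R$, a contradiction. \qed

\begin{Remark}
An unstable mode $k$ carries exactly one unstable eigenvalue, counted with algebraic multiplicity. Indeed, on $e^{ik\varphi}\cH_k$ the operator $\cL_\omega$ is similar, through $J$, to $-ikT$ with $T=-J^{-1}S$. The group $e^{itT}$ preserves $[\cdot,\cdot]$. As $t\to+\infty$ it sends to zero every sum of generalized eigenvectors with $\operatorname{Im}\mu>0$. So $[\cdot,\cdot]$ vanishes on the space of these sums. That space then meets $e_2^\perp$ trivially, and its dimension is at most one.
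\end{Remark}

\section{The positive critical rotation rate}\label{sec+}

\subsection{Three explicit neutral modes}
By Lemma \ref{outside}, a solution of \eqref{main} in $\cC_k$ with $\mu=3$ or $\mu=-12$ determines a threshold. We use the solutions found in \cite[Lemmas 3.7, 3.15 and 4.4]{CGLZ}.

\begin{Lemma}\label{explicit}
We have $\omega_1^+=\frac{99}2$, $\omega_2^+=\frac{69}2$ and $\omega_1^-=-3$. Moreover, $-18<\omega_2^-<-3$.
\end{Lemma}

\begin{proof}
For $\Phi=s^a(1-s^2)^{m/2}$ with $a+m=3$, differentiation on $(0,1)$ gives
\[
H\Phi=\Big(\frac{k^2-m^2}{1-s^2}-\frac{a(a-1)}{s^2}\Big)\Phi .
\]
Take $(k,a)=(1,1)$, $(2,0)$, $(1,2)$, and extend $\Phi$ with the parity of $\cH_k$. We obtain the following solutions of \eqref{Ray}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|}\hline
k&\Phi&w=H\Phi&\mu&\omega&\|w\|^2&-\ip{\Phi}{w}\\ \hline
1&s(1-s^2)&-3s&-12&\frac{99}2&6&\frac45\\
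2&(1-s^2)^{3/2}&-5\sqrt{1-s^2}&-12&\frac{69}2&\frac{100}3&\frac{16}3\\
1&s|s|\sqrt{1-s^2}&-2\operatorname{sgn}(s)\sqrt{1-s^2}&3&-3&\frac{16}3&\frac8{15}\\ \hline
\end{array}
\]
Each $\Phi$ is $C^1$ on $(-1,1)$, and $(1-s^2)(\Phi'e_l-\Phi e_l')\to0$ as $s\to\pm1$. Integration by parts thus gives $\ip{w}{e_l}=h_l\Phi_l$, that is, $\Phi=Kw$. The ratios of the last two columns are $\frac{15}2$, $\frac{25}4$ and $10$. All are less than $12$, so a multiple of each $w$ lies in $\cC_k$. The three values now follow from Lemma \ref{outside}.

For $k=2$, the function $e_2$ is a multiple of $1-s^2$, and $\int_{-1}^1s^2e_2^2\,ds=\frac17$. By \eqref{omegak},
\[
-18<\omega_2^-\le R^-(\sqrt6\,e_2)=-\tfrac{81}7<-3. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm+}}
By Theorem \ref{thmvar} and Lemma \ref{explicit}, the $3$-jet is linearly unstable for
\begin{equation}\label{range}
\omega\in\big(-3,\tfrac{99}2\big)\cup\big(\omega_2^-,\tfrac{69}2\big)=\big(\omega_2^-,\tfrac{99}2\big),
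\end{equation}
and spectrally stable for all other $\omega$. Since $\omega_2^-<0$, the theorem follows. \qed

\section{The negative critical rotation rate}\label{sec-}

\subsection{Comparison with the function $g$}
It remains to identify $\omega_2^-$ with the number in Theorem \ref{thm-}. Let $k=2$. The domain of $q$ consists of the even $\Phi$ with $e^{2i\varphi}\Phi\in H^1(\mathbb S^2)$, and the first two terms in \eqref{lambda1} integrate to $q(\Phi)+12\|\Phi\|^2$. Hence
\begin{equation}\label{g12}
\tilde\lambda_1(\mu,\omega)+12=-\inf_{\|\Phi\|=1}\big(q(\Phi)+(2\omega+12\mu)I_\mu(\Phi)\big),
\end{equation}
where $I_\mu(\Phi)=\int_{-1}^1|\Phi|^2(V+\mu)^{-1}ds$.

\begin{Lemma}\label{sign}
For $\omega\in[-18,-3]$, the number $g(\omega)+12$ is positive, zero or negative according as $\omega<\omega_2^-$, $\omega=\omega_2^-$ or $\omega>\omega_2^-$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: an upper bound for $\omega\ge\omega_2^-$.}
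Let $u$ minimize $R^-$ on $\cC_2$. For $\mu\in[3,183]$,
\[
\ip{(V+\mu)u}{u}=2\omega_2^-+36+(\mu-3)\|u\|^2\le2\omega_2^-+12\mu .
\]
Let $\Phi$ be admissible in \eqref{lambda1}. By Lemma \ref{reverse} and the Cauchy--Schwarz inequality,
\[
-q(\Phi)\le|\ip{\Phi}{u}|^2\le(2\omega_2^-+12\mu)I_\mu(\Phi).
\]
Since $V+\mu\le195$, we have $I_\mu(\Phi)\ge\frac1{195}$. So \eqref{g12} gives
\[
g(\omega)+12\le-\tfrac2{195}(\omega-\omega_2^-).
\]

\textbf{Step 2: a lower bound for $\omega\le\omega_2^-$.}
Let $(\mu,w)$ be given by Lemma \ref{exist} at the rotation rate $\omega_2^-$. By Theorem \ref{thmvar}, $\mu$ is real. Since $\omega_2^-<\omega_2^+$, Lemmas \ref{inside} and \ref{outside}(ii) show that $\mu\ge3$. Put $\Phi=Kw$ and $\beta=2\omega_2^-+12\mu$. Then $(V+\mu)w=-\beta\Phi$, whence
\[
\beta=\ip{(V+\mu)w}{w}>0,\qquad q(\Phi)=-1,\qquad I_\mu(\Phi)=\frac1\beta .
\]
Because $h_l\ge-6$ for even $l\ge2$, and $V\le12$,
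\[
1=-q(\Phi)\le6\|\Phi\|^2\le6(12+\mu)I_\mu(\Phi)=\frac{6(12+\mu)}\beta .
\]
Hence $\mu\le12-\frac13\omega_2^-<18$, so $\mu\in[3,183]$. Testing \eqref{g12} with $\Phi/\|\Phi\|$ gives
\[
g(\omega)+12\ge\frac1{\|\Phi\|^2}\Big(1-\frac{2\omega+12\mu}\beta\Big)=\frac{2(\omega_2^--\omega)}{\beta\|\Phi\|^2}.
\]
The two bounds together prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-}}
By Lemmas \ref{explicit} and \ref{sign}, the only solution of $g(\omega)=-12$ is $\omega_2^-$, and it lies in $(-18,-3)$. The assertions on stability and instability are contained in \eqref{range}. \qed

\begin{thebibliography}{99}

\bibitem{Baines} P. G. Baines, \emph{The stability of planetary waves on a sphere}, J. Fluid Mech. 73 (1976), 193--213.

\bibitem{CG} A. Constantin and P. Germain, \emph{Stratospheric planetary flows from the perspective of the Euler equation on a rotating sphere}, Arch. Ration. Mech. Anal. 245 (2022), 587--644.

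\bibitem{CGLZ} A. Constantin, P. Germain, Z. Lin and H. Zhu, \emph{The onset of instability for zonal stratospheric flows}, arXiv:2503.14191 (2025).

\bibitem{Fjortoft} R. Fj{\o}rtoft, \emph{On the changes in the spectral distribution of kinetic energy for twodimensional, nondivergent flow}, Tellus 5 (1953), 225--230.

\bibitem{LYZ} Z. Lin, J. Yang and H. Zhu, \emph{Barotropic instability of shear flows}, Stud. Appl. Math. 144 (2020), 289--326.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. 275 (2022), no. 1347.

\bibitem{Miura} T.-H. Miura, \emph{Linear stability and enhanced dissipation for the two-jet Kolmogorov type flow on the unit sphere}, arXiv:2105.07964 (2021).

\bibitem{Pontryagin} L. S. Pontryagin, \emph{Hermitian operators in spaces with indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. 8 (1944), 243--280.

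\bibitem{STY} E. Sasaki, S. Takehiro and M. Yamada, \emph{A note on the stability of inviscid zonal jet flows on a rotating sphere}, J. Fluid Mech. 710 (2012), 154--165.

\bibitem{Skiba} Yu. N. Skiba, \emph{On the normal mode instability of harmonic waves on a sphere}, Geophys. Astrophys. Fluid Dyn. 92 (2000), 115--127.

\bibitem{Taylor} M. Taylor, \emph{Euler equation on a rotating surface}, with an appendix by J. Marzuola and M. Taylor, J. Funct. Anal. 270 (2016), 3884--3945.

\bibitem{Teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.

\bibitem{Vrabel} R. Vrabel, \emph{Spectral exactness and quantitative instability approximation in the Euler--Zeitlin model for zonal equilibria}, arXiv:2611.01664 (2026).

\end{thebibliography}

\end{document}
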